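# Exponential convergence in current reservoirs by a minimum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stirring process on $[-N,N]$ driven by current reservoirs. We give a short proof of the theorem of De Masi, Presutti, Tsagkarogiannis and Vares that this process approaches its stationary measure at an exponential rate of order $N^{-2}$. The proof applies a minimum principle to time-integrated correlation functions. It covers reservoirs of any fixed width and gives explicit constants.

## 1. Introduction

The subject of this paper is a Markov process on $\{0,1\}^{[-N,N]}$ in which particles move by stirring, are injected near $N$ and are removed near $-N$. Injections and removals are attempted at rate $j/(2N)$, in a window of $K$ sites at each end. These *current reservoirs* were introduced in [1] as a model for Fick's law; see also [2, 3, 6]. The stationary state carries a current and is not reversible.

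For $K=2$, De Masi, Presutti, Tsagkarogiannis and Vares [5] proved that the distance to stationarity at time $t$ is at most $cNe^{-bt/N^2}$. They couple two ordered evolutions, label the sites where these disagree, and treat one such discrepancy as a random walk with death in a random environment. Its survival probability is bounded by the method of the companion paper [4]. That method uses an auxiliary time-inhomogeneous walk, the comparison of stirring and independent particles from [2], local limit estimates, and a lower bound on the density of the environment. The extension to larger $K$ is asserted there without details.

Much more is known for reservoirs which fix the boundary densities; see, for instance, [8, 12, 13, 14]. In that case a discrepancy at the boundary dies at a constant rate. With current reservoirs it dies only if the rest of the window is suitably occupied, and this is the difficulty of the problem.

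We keep the monotone coupling of [5], but we integrate over time before making any estimate. The integrated differences between the correlation functions of the two evolutions satisfy one linear inequality, (5.4) below. Evaluating it at a well-chosen minimum bounds the total lifetime of the discrepancies, and the theorem follows. No estimate on a random walk, on the environment or on the stationary measure is needed.

Several ingredients are classical: the self-duality of stirring [10, Chapter VIII], division by a positive barrier in a minimum principle [11], and the integral criterion for exponential decay [9, Chapter 8]. Equations for correlation functions are used for other non-reversible boundaries in [7], and expected lifetimes bound the mixing time in [13]. What we add is inequality (5.4) and its use in Section 6. Everything we need is proved below, apart from basic facts on finite Markov chains.

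The next section gives the criterion for exponential decay and illustrates it on density reservoirs. The main result is stated in Section 3 and proved in Sections 4–6.

## 2. Density reservoirs

**Notation.** Let $N\ge1$ and $\Lambda=[-N,N]\cap\mathbb Z$. Configurations $\eta\in\{0,1\}^\Lambda$ are ordered coordinatewise, with extreme elements $\mathbf 0$ and $\mathbf 1$. The words increasing and decreasing are meant in the weak sense. We write $n(\eta)=\sum_x\eta(x)$ for the number of particles. The stirring generator is
$$
L_0f(\eta)=\frac12\sum_{x=-N}^{N-1}\big[f(\eta^{(x,x+1)})-f(\eta)\big],\tag{2.1}
$$
where $\eta^{(x,x+1)}$ is $\eta$ with the values at $x$ and $x+1$ exchanged.

An irreducible generator $L$ on $\{0,1\}^\Lambda$ has a unique stationary measure $\mu_N^{\rm st}$. We set $S_t=e^{tL}$, $\|\lambda\|=\sum_\eta|\lambda(\eta)|$, and
$$
\langle f\rangle_t=S_tf(\mathbf 1)-S_tf(\mathbf 0),\qquad m(t)=\langle n\rangle_t .
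$$
The state space is finite, so for fixed $N$ the quantity $\langle f\rangle_t$ tends to zero exponentially fast. Hence all the time integrals below converge, and
$$
\int_t^\infty\langle Lf\rangle_s\,ds=-\langle f\rangle_t .\tag{2.2}
$$

**Lemma 2.1.** *Let $L$ be irreducible and of the form $Lf=\sum_i r_i[f\circ T_i-f]$, with rates $r_i\ge0$ and order-preserving maps $T_i$.*

*(i) If $f$ is increasing, then $\langle f\rangle_t\ge0$.*

*(ii) Suppose that $Ln$ is decreasing and that, for some $\tau>0$,*
$$
\int_t^\infty m(s)\,ds\le\tau\, m(t)\qquad\text{for all }t\ge0.\tag{2.3}
$$
*Then $\|\mu_NS_t-\mu_N^{\rm st}\|\le 6eN\,e^{-t/\tau}$ for every initial measure $\mu_N$ and every $t\ge0$.*

*Proof.* Attach an independent Poisson clock of rate $r_i$ to each $T_i$. When it rings, apply $T_i$ to all copies of the process. This coupling preserves order, which proves (i).

Every copy lies between the copies started from $\mathbf 0$ and $\mathbf 1$, and $m(t)$ is the expected number of sites where these two differ. Copies with initial laws $\mu_N$ and $\mu_N^{\rm st}$ therefore differ at time $t$ with probability at most $m(t)$. Thus $\|\mu_NS_t-\mu_N^{\rm st}\|\le2m(t)$.

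By (i), $m'(t)=\langle Ln\rangle_t\le0$. By (2.3), the function $M(t)=\int_t^\infty m(s)\,ds$ satisfies $M'\le-M/\tau$ and $M(0)\le\tau m(0)$. For $t\ge\tau$ we get
$$
\tau\,m(t)\le M(t-\tau)\le\tau\,m(0)\,e^{1-t/\tau}.
$$
The resulting bound $m(t)\le m(0)e^{1-t/\tau}$ also holds for $t\le\tau$, since $m$ is decreasing. Finally, $m(0)=2N+1\le3N$. ∎

As an illustration, not used later, add to $L_0$ density reservoirs which resample $\eta(\pm N)$ at rate $1$ from the Bernoulli law of mean $\rho_\pm$, where $1\ge\rho_+>\rho_-\ge0$. The process is irreducible, its maps preserve order, and $Ln=\rho_++\rho_--\eta(N)-\eta(-N)$ is decreasing. The function $f(\eta)=\sum_x(N^2+N+\frac12-x^2)\eta(x)$ satisfies $Lf=-n+\text{const}$. By (2.2),
$$
\int_t^\infty m(s)\,ds=\langle f\rangle_t\le3N^2m(t),
$$
and Lemma 2.1 gives Theorem 2.1 of [5].

## 3. Main result

Fix $j>0$ and an integer $K\ge1$. For $2N+1\ge K$, let
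$$
I_+=\{N-K+1,\dots,N\},\qquad I_-=\{-N,\dots,-N+K-1\},\qquad\gamma=\frac j{2N}.
$$
From now on $L=L_0+L_{b,+}+L_{b,-}$, where
$$
\begin{gathered}
L_{b,\pm}f(\eta)=\gamma\sum_{x\in I_\pm}D_\pm\eta(x)\big[f(\eta^{(x)})-f(\eta)\big],\\
D_+\eta(x)=(1-\eta(x))\prod_{y>x}\eta(y),\qquad D_-\eta(x)=\eta(x)\prod_{y<x}(1-\eta(y)).
\end{gathered}\tag{3.1}
$$
Here $\eta^{(x)}$ is $\eta$ with the value at $x$ flipped, and $y$ runs over $\Lambda$. The process is irreducible: a particle can be created at $N$ or removed at $-N$, and stirring can rearrange the particles arbitrarily.

**Theorem 3.1.** *There are $c,b>0$, independent of $N$, such that*
$$
\|\mu_NS_t-\mu_N^{\rm st}\|\le cN\,e^{-bN^{-2}t}
$$
*for every initial measure $\mu_N$ and every $t>0$. One may take*
$$
c=6e,\qquad b=\frac{j\,e^{-2K^2(K+1)j}}{6\,(2K)^{K-1}} .
$$

The case $K=2$ is Theorem 3.1 of [5]. It is covered for all $N\ge1$ and all $j>0$, with $b=je^{-24j}/24$. We have not tried to optimize the dependence on $j$ and $K$.

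In Section 4 we check the structural hypotheses of Lemma 2.1. The theorem then follows from the estimate
$$
\int_t^\infty m(s)\,ds\le b^{-1}N^2\,m(t),\qquad t\ge0,\tag{3.2}
$$
which we prove in Sections 5 and 6.

## 4. The coupled process

Let $T_+$ fill the rightmost empty site of $I_+$, and let $T_-$ empty the leftmost occupied site of $I_-$. Each map does nothing if there is no such site. Then $L_{b,\pm}f=\gamma[f\circ T_\pm-f]$. The map $T_\pm$ changes at most one coordinate, which lies in $I_\pm$, and
$$
\begin{aligned}
(T_+\eta)(x)&=\max\Big\{\eta(x),\ \prod_{y>x}\eta(y)\Big\},&&x\in I_+,\\
(T_-\eta)(x)&=\min\Big\{\eta(x),\ \max_{y<x}\eta(y)\Big\},&&x\in I_- .
\end{aligned}\tag{4.1}
$$
An empty product is $1$ and an empty maximum is $0$. In particular, $(T_+\eta)(N)=1$.

By (4.1), the maps $T_\pm$ preserve order, as do the exchanges in (2.1). Moreover,
$$
Ln(\eta)=\gamma\Big[1-\prod_{x\in I_+}\eta(x)-\max_{x\in I_-}\eta(x)\Big]\tag{4.2}
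$$
is decreasing. So Lemma 2.1(i) holds, and (2.3) is the only hypothesis of part (ii) left to check.

## 5. Time-integrated correlations

**Definition.** Fix $t\ge0$ for the rest of the paper. For a function $f$ of the configuration and a set $A\subset\Lambda$, put
$$
G(f)=\int_t^\infty\langle f\rangle_s\,ds,\qquad \eta_A=\prod_{x\in A}\eta(x),\qquad W(A)=G(\eta_A).
$$

The functional $G$ is linear and vanishes on constants. By Lemma 2.1(i) and (2.2),
$$
G(f)\ge0\quad\text{and}\quad G(Lf)\le0\qquad\text{for every increasing }f.\tag{5.1}
$$
In particular, $W\ge0$. Writing $W(x)$ for $W(\{x\})$, the left side of (3.2) is $G(n)=\sum_xW(x)$. On the other hand, (2.2), (4.2) and (5.1) give
$$
m(t)=-G(Ln)\ge\gamma\,W(I_+).\tag{5.2}
$$
It therefore suffices to bound each $W(x)$ by a constant times $W(I_+)$.

**Notation.** We write $B\sim A$ if $B$ is obtained by moving one point of $A$ to a neighboring site of $\Lambda\setminus A$. For a function $F$ of sets, let
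$$
\Delta F(A)=\frac12\sum_{B\sim A}[F(B)-F(A)].
$$
On singletons, $\Delta$ is the generator of the simple random walk on $\Lambda$. We also set
$$
v=\gamma(\mathbf 1_{I_+}+\mathbf 1_{I_-}),\qquad v(A)=\sum_{x\in A}v(x),\qquad V=v(\Lambda)=2K\gamma=\frac{Kj}N.\tag{5.3}
$$

**Lemma 5.1.** *For every $A\subset\Lambda$,*
$$
\Delta W(A)+\gamma\,\mathbf 1_{N\in A}\,W(A\setminus\{N\})\le v(A)\,W(A).\tag{5.4}
$$

*Proof.* An exchange alters the function $\eta_A$ only if its bond has exactly one endpoint in $A$. Hence $L_0\eta_A=\frac12\sum_{B\sim A}(\eta_B-\eta_A)$, and $G(L_0\eta_A)=\Delta W(A)$.

Since $T_\pm$ changes at most one coordinate,
$$
L_{b,\pm}\eta_A=\gamma\sum_{x\in A\cap I_\pm}\Big[\eta_{A\setminus\{x\}}\,(T_\pm\eta)(x)-\eta_A\Big].
$$
Each product $\eta_{A\setminus\{x\}}(T_\pm\eta)(x)$ is increasing, so $G$ is nonnegative on it. For the sign $+$ and $x=N$, the product equals $\eta_{A\setminus\{N\}}$. We keep this one, if present, and discard the others. By (5.1),
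$$
0\ge G(L\eta_A)\ge\Delta W(A)+\gamma\,\mathbf 1_{N\in A}W(A\setminus\{N\})-v(A)W(A).\qquad∎
$$

## 6. The minimum principle

Let
$$
w_k=\min_{|A|=k}W(A),\qquad C=e^{4NV}=e^{4Kj}.
$$
The next lemma takes the place of the lower bound on the death rate in [4]. It is needed only once when $K=2$.

**Lemma 6.1.** *For $2\le k\le K$, we have $w_{k-1}\le2K\,C^k\,w_k$.*

*Proof.* Define $g$ on $\Lambda$ by
$$
g(-N)=0,\qquad g(x+1)-g(x)=2\sum_{y\le x}v(y)\quad(-N\le x<N).
$$
Then $0\le g\le4NV$ and $\Delta g(x)=v(x)-V\mathbf 1_{x=N}$.

Extend $g$ to sets by $g(A)=\sum_{x\in A}g(x)$. If $x$ and $x+1$ both belong to $A$, the two forbidden moves between them would make opposite contributions to $\Delta g(A)$. Therefore
$$
\Delta g(A)=\sum_{x\in A}\Delta g(x)=v(A)-V\mathbf 1_{N\in A}.\tag{6.1}
$$

Among the sets of size $k$ which minimize $We^{-g}$, choose $A$ with its rightmost point as large as possible. Since $1\le e^g\le C^k$ on sets of size $k$, we have $W(A)\le C^kw_k$. For every $B\sim A$,
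$$
W(B)\ge W(A)\,e^{g(B)-g(A)}\ge W(A)\big[1+g(B)-g(A)\big].\tag{6.2}
$$
Summing over $B$ and using (6.1), we obtain
$$
\Delta W(A)\ge\big[v(A)-V\mathbf 1_{N\in A}\big]W(A).\tag{6.3}
$$

Suppose that $N\notin A$. Moving the rightmost point of $A$ one step to the right gives a set $B\sim A$ which is not a minimizer. For this $B$, the first inequality in (6.2) is strict. Then (6.3) is strict and reads $\Delta W(A)>v(A)W(A)$, which contradicts (5.4).

Hence $N\in A$, and comparing (6.3) with (5.4) gives $\gamma W(A\setminus\{N\})\le VW(A)$. Since $V=2K\gamma$,
$$
w_{k-1}\le W(A\setminus\{N\})\le2K\,W(A)\le2K\,C^kw_k.\qquad∎
$$

**Lemma 6.2.** *For every $x\in\Lambda$, we have $W(x)\le Cw_1$.*

*Proof.* On singletons, (5.4) says that $\Delta W(y)\le v(y)W(y)$. Choose $x_0$ with $W(x_0)=w_1$. For $x_0\le x<N$,
$$
2\sum_{y=x_0}^x\Delta W(y)=[W(x+1)-W(x)]+[W(x_0-1)-W(x_0)].
$$
The last bracket is absent if $x_0=-N$ and is nonnegative otherwise. Thus
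$$
W(x+1)\le W(x)+2\sum_{y=x_0}^xv(y)W(y)\le(1+2V)\max_{x_0\le y\le x}W(y).
$$
By induction, $W(x)\le(1+2V)^{2N}w_1\le Cw_1$ for all $x\ge x_0$. The same argument applies to the left of $x_0$. ∎

*Proof of (3.2).* Apply Lemma 6.2, then Lemma 6.1 for $k=2,\dots,K$, and finally $w_K\le W(I_+)\le m(t)/\gamma$ from (5.2):
$$
\int_t^\infty m(s)\,ds=\sum_{x\in\Lambda}W(x)\le3N\,Cw_1\le3N\,(2K)^{K-1}C^{K(K+1)/2}\,\frac{2N}j\,m(t)=b^{-1}N^2m(t).
$$
Lemma 2.1 with $\tau=N^2/b$ now gives Theorem 3.1. ∎

**Remark.** The bound on $m(t)$ uses only that the two initial configurations are ordered. Replace $\mathbf 1$ and $\mathbf 0$ by any $\xi\ge\xi'$. The expected number of discrepancies at time $t$ is then at most $[n(\xi)-n(\xi')]\,e^{1-bt/N^2}$. When $\xi$ and $\xi'$ differ at one site, this recovers the survival estimate of [4, Theorem 2.1].
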